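# Generic interactions imply information propagation in the infinite XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting disordered spin chains are expected to carry information over a distance that grows logarithmically in time. Upper bounds of this form are known. In the other direction, Friesdorf *et al.* proved that a local constant of motion and a generic spectrum force information to spread in a finite system, but obtained no time scale. We prove a logarithmic lower bound for the infinite nearest-neighbour XXZ chain in a random field. It holds at every disorder strength and for almost every interaction strength, with no assumption on level statistics or constants of motion. A single-spin observable leaves a region of radius $r$, with strength arbitrarily close to one, within a time $e^{O(r)}$, and two flipped spins suffice to see this. The logarithmic light cone of Elgart and Klein is therefore optimal. A weaker form of the bound holds for every bounded field. For general finite spin systems, we remove the constant of motion from the theorem of Friesdorf *et al.* and reduce its error term.

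---

Lieb-Robinson bounds limit how fast information can travel through a quantum lattice system [1]. Disorder can tighten this limit drastically. In the non-interacting XY chain with a random field, local observables stay localised for all times [2]. With interactions, numerical work finds a slow but unbounded spreading [3]. Serbyn, Papić and Abanin explained it by dephasing: two localised particles at distance $r$ should shift each other's energy by an amount exponentially small in $r$, which becomes visible after an exponentially long time [4].

The corresponding upper bounds are by now well developed. Local constants of motion imply a logarithmic light cone [5]. Such constants of motion have been constructed under an assumption on level statistics, and without it for chains with weak links [6]. For the infinite random XXZ chain, Elgart and Klein proved a logarithmic light cone in fixed energy windows [7]. They note that some propagation is expected to survive, although there is none in the lowest window, the droplet spectrum [8].

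Lower bounds are scarcer. Friesdorf, Werner, Goihl, Eisert and Brown [9] derived propagation from non-degenerate energies and gaps together with an approximately local constant of motion. Late-time out-of-time-order correlators have been evaluated under the same spectral assumption [10], and Ref. [11] gives a sharp bound on Haar-averaged scrambling across a bipartition. All of these results take the infinite time average in a finite system. They leave open whether the time needed to cross a fixed distance stays finite as the system grows. Ref. [9] poses both the speed of propagation and the energy it requires as open problems.

In this work, we address both problems for the XXZ chain, directly in infinite volume. To our knowledge, this gives the first logarithmic lower bound on its light cone. We also strengthen the model-independent theorem of Ref. [9].

*Disordered spin chains.* On the lattice $\mathbb Z$, let $\sigma_j^+$ flip spin $j$ out of the fully polarised state $\Omega$. We call a flipped spin a magnon and set $n_j=\sigma_j^+\sigma_j^-$ and $X_j=\sigma_j^++\sigma_j^-$. The Hamiltonian is
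$$
H=\sum_j\big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\Delta\,n_jn_{j+1}+v_jn_j\big),\qquad |v_j|\le w. \tag{1}
$$
It conserves the number of magnons. We write
$$
A(t)=e^{iHt}Ae^{-iHt},\qquad \langle f\rangle_T=\frac1T\int_0^Tf(t)\,dt,\qquad \lambda=14(w+2).
$$

By a *random field* we mean independent, identically distributed $v_j\in[-w,w]$ with a bounded density. A single magnon is then Anderson localised. We denote its decay rate by $\mu>0$; the precise statement is Eq. (8) of the Supplemental Material (SM).

**Definition 1 (Propagation strength).** Let $\Pi$ project onto the states with at most two magnons. The strength of propagation from site $x$ beyond distance $r$ is
$$
D_x(r,t)=\inf_O\big\|\Pi\,(X_x(t)-O)\,\Pi\big\|\in[0,1],
$$
where $O$ ranges over all operators supported on $[x-r,x+r]$.

Ref. [9] instead uses $\|A(t)-\Gamma_S(A(t))\|$, where $\Gamma_S$ restricts an operator to the region $S$ by the normalised partial trace. For $A=X_x$ and $S=[x-r,x+r]$, that quantity is at least $D_x(r,t)$. A lower bound on $D$ is thus stronger: it excludes every local approximation, and it involves only states of bounded energy.

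*Main result: Logarithmic information propagation.* Our main theorem attaches a time scale to the spreading of a single spin.

**Theorem 1 (Logarithmic propagation).** *Consider (1) with a random field, and let $L=\max\{2,\lceil 30\mu^{-1}\log\lambda\rceil\}$. For Lebesgue-almost every $\Delta\in\mathbb R$, the following holds with probability one.*

*(i) For every integer $m\ge2$,*
$$
\liminf_{r\to\infty}\ \inf_{T\ge\lambda^{10L^mr}}\ \langle D_0(r,\cdot)\rangle_T\ \ge\ 1-\frac1m .
$$

*(ii) The squared commutator $C_y(t)=\|[X_0(t),X_y]\,\Omega\|^2$ satisfies, as $y\to\infty$,*
$$
\sup_{|t|\le e^{\mu y/3}}C_y(t)\to0,\qquad \sup_{T\ge\lambda^{10y}}\big|\langle C_y\rangle_T-2\big|\to0 .
$$

Since $D_0(r,t)$ is non-increasing in $r$, part (i) also gives $\langle D_0(r,\cdot)\rangle_T\to1$ as $T\to\infty$ for every fixed $r$. This is the largest possible value.

Part (ii) places the arrival of the signal between two exponentials of the distance. Operationally, let Alice either flip spin $y$ or leave it alone, and let Bob later measure $X_0$. At some time $t\le\lambda^{10y}$, and for a suitable initial state depending on $t$, her choice changes his expectation value by at least $\sqrt2-o(1)$. Each party needs only one spin.

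**Corollary (The logarithmic light cone is optimal).** *Take a random field and $\Delta$ as in Theorem 1. Suppose that $\mathbb E\,D_0(r,t)\le f(t)e^{-\gamma r}$ for all $r\in\mathbb N$ and $t\ge0$, with $\gamma>0$ and $f$ non-decreasing. Then $f(t)\ge t^\beta$ for some $\beta>0$ and all large $t$.*

*Proof.* Let $c=10L^2\log\lambda$. Part (i) with $m=2$ and Fatou's lemma give $f(e^{cr})\ge e^{\gamma r}/3$ for large $r$. By monotonicity, any $\beta\in(0,\gamma/c)$ works. ∎

Ref. [7] proves such an upper bound with polynomial $f$. The growth in time there can thus not be made slower than a power law (Sec. F of the SM).

One might hope to suppress propagation further by designing the field. The next theorem shows that no bounded field achieves this at all sites.

**Theorem 2 (Arbitrary fields).** *Fix any sequence with $|v_j|\le w$. For Lebesgue-almost every $\Delta$,*
$$
\liminf_{r\to\infty}\ \inf_{T\ge\lambda^{17r}}\ \max_{x\in\{0,r+1\}}\langle D_x(r,\cdot)\rangle_T\ \ge\ \frac14 .
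$$

*Proof idea: Absence of resonances implies information propagation.* The mechanism is easiest to see for $N$ spins of local dimension $d$ with an arbitrary Hamiltonian. An overline denotes the infinite time average. Assuming non-degenerate energies and gaps and an approximately local constant of motion, Ref. [9] constructs a local $A$ with $\|A\|=1$ and
$$
\overline{\|A(t)-\Gamma_S(A(t))\|}\ \ge\ 1-13\,\frac{g(l)}{\gamma}-\frac{d^{|S|}}{2\,\tilde d_{\min}^{1/2}} . \tag{2}
$$
Here $g(l)$, $\gamma$ and $\tilde d_{\min}\le d^N/2$ are the tail, the spectral gap and the smallest eigenspace dimension of the constant of motion. It turns out that the constant of motion is not needed.

**Theorem 3 (Generic spectra).** *Let $H$ have non-degenerate energies and gaps, and let $|E_0\rangle$ be any eigenvector. If $\|A\|\le1$ and $\langle E_0|A|E_0\rangle=0$, then for every region $S$*
$$
\overline{\|A(t)-\Gamma_S(A(t))\|}\ \ge\ \big(1-d^{|S|-N}\big)\,\|A|E_0\rangle\|^2 . \tag{3}
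$$
*Every site carries a unitary $A$ with $\langle E_0|A|E_0\rangle=0$, which can be chosen Hermitian if $d$ is even.*

*Proof.* Taking the matrix element between $A(t)|E_0\rangle$ and $|E_0\rangle$ gives
$$
\|A(t)-\Gamma_S(A(t))\|\ge\|A|E_0\rangle\|^2-\operatorname{Re}\langle E_0|A(t)^\dagger\,\Gamma_S(A(t))|E_0\rangle .
$$
In the energy eigenbasis, the last matrix element equals
$$
\sum_{k\ne0}\sum_{p,q}A_{k0}^*A_{pq}\,e^{i(E_p-E_q-E_k+E_0)t}\,\langle E_k|\Gamma_S(|E_p\rangle\langle E_q|)|E_0\rangle .
$$
Only $(p,q)=(k,0)$ survives the time average. With $M_k=\operatorname{tr}_{S^c}|E_k\rangle\langle E_0|$, the average is
$$
d^{|S|-N}\sum_{k\neq0}|A_{k0}|^2\operatorname{tr}(M_k^\dagger M_k).
$$
Since $\operatorname{tr}(M_k^\dagger M_k)\le\|M_k\|_1^2\le1$, this proves (3).

For the last claim, diagonalise the reduced state of $|E_0\rangle$ on the chosen site. Let $A$ permute its eigenvectors without fixed points. If $d$ is even, swap them in pairs. ∎

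For odd $d$, the same swap on $l$ sites, with the least likely eigenvector mapped to zero, gives a Hermitian $A$ with $\|A|E_0\rangle\|^2\ge1-d^{-l}$. The dephasing step is the standard one [10]. Unlike (2), the bound (3) has no tail term, and it stays non-trivial when $S$ misses only one site. The bound (2) requires $|S|\lesssim N/2$.

To obtain a time scale, the absence of resonances has to be made quantitative and independent of the volume. We use $\Omega$ as the reference eigenvector. The relevant frequencies are then $E^{(2)}-E-E'$, where $E^{(2)}$ is a two-magnon energy and $E,E'$ are one-magnon energies. Only $E^{(2)}$ depends on $\Delta$, and it moves at a rate equal to the probability that the two magnons are adjacent.

The main technical step bounds this probability from below. A nearly stationary state in which the magnons are almost never adjacent must have a small amplitude at separation $n$, up to a factor $\lambda^n$ (Sec. B). Averaging over $\Delta$ then removes the resonances (Sec. C). Finally, we place the second magnon at $m$ geometrically increasing distances. The resulting responses are almost orthogonal on average, and no local operator can reproduce all of them (Sec. D).

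*Discussion & outlook.* We have shown that generic interactions make information spread at least logarithmically in the infinite random-field XXZ chain, however strong the disorder. The effect needs only a bounded amount of energy. In finite spin systems, a generic spectrum alone forces propagation.

Three questions remain open. First, our statements hold for almost every $\Delta$. An exceptional set is unavoidable, because there is no propagation at $\Delta=0$ [2], but we cannot treat a prescribed value such as the isotropic point. Second, the two exponential rates in Theorem 1(ii) do not match. Third, our time scales concern two-magnon states. They do not establish spreading in typical states of finite density, or unbounded growth of entanglement.

## Supplemental Material

### A. Magnon sectors

In this appendix, we fix notation. Inner products are antilinear in the first argument, and a star denotes complex conjugation. We set $\kappa=2(w+2)\ge4$, so that $\lambda=7\kappa$.

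We have $H\Omega=0$. On the one-magnon space, with basis $|a\rangle=\sigma_a^+\Omega$, the Hamiltonian acts as
$$
(hu)(a)=u(a-1)+u(a+1)+v_au(a),\qquad\|h\|\le\kappa/2 .
$$
The two-magnon space has the basis $|a,b\rangle=|b,a\rangle=\sigma_a^+\sigma_b^+\Omega$ with $a\ne b$. There $H$ acts as the bounded operator
$$
K=K_0+\Delta P,\qquad P=\sum_a|a,a+1\rangle\langle a,a+1| .
$$
Neither $h$ nor $K_0$ depends on $\Delta$.

Let $\nu_{ab}$ be the spectral measure of $h$ between $|a\rangle$ and $|b\rangle$, and put
$$
g_t(a,b)=\langle a|e^{-iht}|b\rangle=\int e^{-iEt}\,d\nu_{ab}(E),\qquad Q(a,b)=|\nu_{ab}|(\mathbb R).
$$
Both are symmetric in $a,b$, and $|g_t(a,b)|\le Q(a,b)\le1=Q(a,a)$.

For a site $y\ge1$, define $u_t=e^{iht}|0\rangle$, $\chi_t=e^{-iht}|y\rangle$ and
$$
\Phi_y(t)=e^{iKt}\sigma_0^+\chi_t=\sum_{b\ne0}g_t(b,y)\,e^{iKt}|0,b\rangle , \tag{4}
$$
$$
F_y(t)=\langle\sigma_y^+u_t,\Phi_y(t)\rangle=\sum_{a\ne y}g_t(a,0)\,\langle a,y|\Phi_y(t)\rangle . \tag{5}
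$$
Directly from these definitions,
$$
X_0(t)\Omega=u_t,\qquad X_0(t)|y\rangle=\Phi_y(t)+g_t(0,y)\,\Omega, \tag{6}
$$
$$
\|\Phi_y(t)\|^2=\|\sigma_y^+u_t\|^2=1-|g_t(0,y)|^2 . \tag{7}
$$

The only result on localisation that the proofs of our theorems use is the Kunz-Souillard bound on the eigenfunction correlator [12]. For a random field, there are $c_0,\mu>0$ such that
$$
\mathbb E\,Q(a,b)\le c_0e^{-\mu|a-b|}\qquad\text{for all }a,b\in\mathbb Z. \tag{8}
$$

### B. Unique continuation for two magnons

The following estimate is deterministic and holds for every field with $|v_j|\le w$.

**Lemma 1 (Unique continuation).** *Let $E\in[-\kappa,\kappa]$ and $\delta>0$. Let $\psi$ be a two-magnon vector with $\|\psi\|\le1$ and*
$$
\|(K_0-E)\psi\|+2\|P\psi\|\le\delta .
$$
*Then $|\psi(a,a+n)|\le\lambda^n\delta^{1/4}$ for all $a\in\mathbb Z$ and $n\ge1$.*

*Proof.* Put $k=h-E/2$, so that $\|k\|\le\kappa$. Let $\Psi$ be the matrix with $\Psi(a,b)=\psi(a,b)$ for $a<b$ and zero otherwise, and let
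$$
f=k\Psi+\Psi k .
$$
Above the diagonal, $f$ agrees with $(K_0-E)\psi$. Below the diagonal it vanishes, and $f(a,a)=\psi(a-1,a)+\psi(a,a+1)$. Hence $\|f\|_2\le\delta$ in the Hilbert-Schmidt norm.

Let $k_{>a}$ and $k_{<a}$ be the restrictions of $k$ to the two half-lines. Let $G$, $G_{>a}$ and $G_{<a}$ be the resolvents $(\,\cdot-z)^{-1}$ of $k$, $k_{>a}$ and $k_{<a}$. We encode row $a$ of $\Psi$ in the function
$$
\alpha_a(z)=\sum_{c>a}\Psi(a,c)\,G_{>a}(c,a+1).
$$
It is analytic for $|z|>\kappa$ and bounded there by $(|z|-\kappa)^{-1}$.

*Step 1: $\alpha_a$ is small on the imaginary axis.* Let $z=is$ with $s$ real and $|s|\ge4\kappa$. Multiply $(k+z)\Psi+\Psi(k-z)=f$ by $G^\dagger=(k+z)^{-1}$ from the left and by $G$ from the right. This gives
$$
\Psi G+G^\dagger\Psi=Y,\qquad Y=G^\dagger fG,\qquad\|Y\|_2\le\delta/s^2 .
$$
For $a\ge b$, the resolvent identity yields
$$
G(c,b)=-G_{>a}(c,a+1)\,G(a,b)\quad(c>a),\qquad G(a,c)=-G(a,b)\,G_{<b}(b-1,c)\quad(c<b). \tag{9}
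$$
Since $G$ is symmetric, $G^\dagger(a,c)=G(a,c)^*$. With $\beta_b=\sum_{c<b}G_{<b}(b-1,c)^*\,\Psi(c,b)$, we obtain
$$
-\alpha_a\,G(a,b)-\beta_b\,G(a,b)^*=Y(a,b)\qquad(a\ge b).
$$
The two coefficients have the same modulus, so
$$
\big||\alpha_a|-|\beta_b|\big|\,|G(a,b)|\le|Y(a,b)|. \tag{10}
$$

By the spectral theorem, every diagonal entry of $G$ or $G_{>b}$ has an imaginary part of modulus at least $|s|/(s^2+\kappa^2)\ge1/(2|s|)$. By (9), it follows that $|G(b+1,b)|\ge1/(4s^2)$. Using (10) for $a=b$ and for $a=b+1$ eliminates $\beta_b$:
$$
\big||\alpha_{b+1}|-|\alpha_b|\big|\le4s^2\big(|Y(b,b)|+|Y(b+1,b)|\big).
$$
As a sequence in $b$, the right side has $\ell^2$ norm at most $4\sqrt2\,\delta\le6\delta$.

Moreover, $\sum_b|\alpha_b|^2\le\|\Psi\|_2^2/s^2\le1/s^2$, and in particular $\alpha_b\to0$ as $b\to\infty$. Telescoping and the Cauchy-Schwarz inequality give
$$
|\alpha_a(is)|^2\le\sum_{b\ge a}\big||\alpha_b|-|\alpha_{b+1}|\big|\,\big(|\alpha_b|+|\alpha_{b+1}|\big)\le\frac{12\,\delta}{|s|}\le\delta .
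$$

*Step 2: $\alpha_a$ is small on a circle.* The function $M(\zeta)=\alpha_a(4i\kappa/\zeta)$, with $M(0)=0$, is analytic for $|\zeta|<4$. It obeys $|M|\le3/\kappa\le1$ for $|\zeta|\le3$, and $|M|\le\delta^{1/2}$ on $[-1,1]$ by Step 1.

Apply Hadamard's three-circles theorem to $M((u+u^{-1})/2)$ on $1\le|u|\le4$. The bounds on the two boundary circles are $\delta^{1/2}$ and $1$, so the bound on $|u|=2$ is $\delta^{1/4}$. The image of this circle is an ellipse with semi-axes $5/4$ and $3/4$, which encloses $|\zeta|=2/3$. By the maximum principle,
$$
|\alpha_a(z)|\le\delta^{1/4}\qquad\text{for }|z|=6\kappa .
$$

*Step 3: Recovering $\psi$.* Let $p$ be the characteristic polynomial of $k$ restricted to $\{a+1,\dots,a+n-1\}$, with $p=1$ if $n=1$. The three-term recursion for these polynomials gives $p(k_{>a})|a+1\rangle=|a+n\rangle$. Therefore
$$
\psi(a,a+n)=-\frac1{2\pi i}\oint_{|z|=6\kappa}p(z)\,\alpha_a(z)\,dz .
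$$
The polynomial $p$ is monic of degree $n-1$, with roots in $[-\kappa,\kappa]$. The modulus of the right side is thus at most $6\kappa(7\kappa)^{n-1}\delta^{1/4}\le\lambda^n\delta^{1/4}$. ∎

### C. Unique continuation implies absence of resonances

Deriving Wegner estimates from unique continuation is a familiar strategy for random Schrödinger operators [13], and exact averaging over a Cauchy distribution goes back to Lloyd [14]. The two-particle Wegner estimates of Ref. [15] average over the field. That would also move the one-magnon energies, so we average over $\Delta$ instead.

Let $\mathbb E_\Delta$ denote integration against $d\Delta/(\pi(1+\Delta^2))$. This measure has the same null sets as Lebesgue measure. The field is fixed throughout this section.

**Lemma 2 (Averaging over the interaction).** *For $E\in[-\kappa,\kappa]$, $b\ne0$ and $\tau\ge1$, let*
$$
R_\tau(E,b)=\big\|\big(1+\tau^2(K-E)^2\big)^{-1/2}|0,b\rangle\big\|\le1 .
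$$
*Then $\mathbb E_\Delta R_\tau(E,b)^2\le\sqrt2\,\lambda^{|b|}\,\tau^{-1/8}$.*

*Proof.* With $\eta=1/\tau$,
$$
R_\tau(E,b)^2=\eta\operatorname{Im}\langle0,b|(K_0+\Delta P-E-i\eta)^{-1}|0,b\rangle .
$$
Because $P\ge0$, the resolvent is analytic in $\Delta$ and bounded by $1/\eta$ on the closed lower half-plane. By the Poisson formula, its average is its value at $\Delta=-i$. Thus
$$
\mathbb E_\Delta R_\tau(E,b)^2=\operatorname{Im}\psi(0,b),\qquad\psi=\eta\,(K_0-iP-E-i\eta)^{-1}|0,b\rangle .
$$
Here $\|\psi\|\le1$ and
$$
(K_0-E)\psi=iP\psi+i\eta\psi+\eta|0,b\rangle . \tag{11}
$$
The imaginary part of the inner product of (11) with $\psi$ gives
$$
\|P\psi\|^2+\eta\|\psi\|^2=\eta\operatorname{Im}\psi(0,b)\le\eta\|\psi\| ,
$$
so $\|P\psi\|^2\le\eta/4$. Inserting this in (11),
$$
\|(K_0-E)\psi\|+2\|P\psi\|\le\tfrac32\sqrt\eta+2\eta\le4\sqrt\eta .
$$
Lemma 1 with $\delta=4\sqrt\eta$ completes the proof. ∎

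We now translate this into the time domain. For $y\ge1$, $a\in\mathbb Z$ and $b\ne0$, define
$$
B^y_\tau(a,b)=\sqrt5\iint R_\tau(E+E',b)\,d|\nu_{a0}|(E)\,d|\nu_{by}|(E').
$$

**Lemma 3 (Dephasing).** *The quantity $B_\tau^y(a,b)$ is non-increasing in $\tau\ge1$. For all $t\in\mathbb R$,*
$$
\Big\|\frac1\tau\int_0^\tau g_s(a,0)\,g_{t+s}(b,y)\,e^{iK(t+s)}|0,b\rangle\,ds\Big\|\le B^y_\tau(a,b), \tag{12}
$$
*and*
$$
\mathbb E_\Delta B_\tau^y(a,b)\le3\,Q(a,0)\,Q(b,y)\,\min\{1,\lambda^{|b|/2}\tau^{-1/16}\}. \tag{13}
$$

*Proof.* Monotonicity is inherited from $R_\tau$. The vector in (12) equals
$$
\iint e^{i(K-E')t}\,\frac1\tau\int_0^\tau e^{is(K-E-E')}\,ds\,|0,b\rangle\;d\nu_{a0}(E)\,d\nu_{by}(E').
$$
For real $x$,
$$
\Big|\frac1\tau\int_0^\tau e^{isx}ds\Big|\le\min\Big\{1,\frac{2}{|\tau x|}\Big\}\le\frac{\sqrt5}{(1+\tau^2x^2)^{1/2}} .
$$
The spectral theorem then gives (12).

The measures $\nu$ do not depend on $\Delta$, and $|E+E'|\le\kappa$ on their supports. Hence (13) follows from Lemma 2, Jensen's inequality and $\sqrt5\cdot2^{1/4}<3$. ∎

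### D. Random fields imply a logarithmic light cone

We also need to know that a distant magnon takes a long time to have any effect. This is the easy half of the picture in Ref. [4]. Define the overlap
$$
\omega_y=\sum_{|a-b|\le1}Q(a,0)\,Q(b,y).
$$
The term $a=b=0$ shows that $|g_t(0,y)|\le\omega_y$.

**Lemma 4 (Slow onset).** *For all $s,t\in\mathbb R$,*
$$
\Big\|\Phi_y(t+s)-\sum_au_s(a)\,\sigma_a^+(t)|y\rangle\Big\|\le(|\Delta|+4)\,|s|\,\omega_y .
$$

*Proof.* For one-magnon vectors $u,\chi$, write $u\vee\chi=\sum_{a\neq b}u(a)\chi(b)|a,b\rangle$. The vector
$$
K(u\vee\chi)-(hu)\vee\chi-u\vee(h\chi) \tag{14}
$$
is supported on adjacent pairs. Its entry at $(a,a+1)$ is
$$
\Delta\big(u(a)\chi(a+1)+u(a+1)\chi(a)\big)-2u(a)\chi(a)-2u(a+1)\chi(a+1).
$$
Its norm is therefore at most $(|\Delta|+4)\sum_{|a-b|\le1}|u(a)\chi(b)|$.

Now let $Z(\theta)=e^{iK(t+\theta)}(u_{s-\theta}\vee\chi_{t+\theta})$. The two vectors in the lemma are $Z(s)$ and $Z(0)$. Up to a unitary, $Z'(\theta)$ is (14) with $u=u_{s-\theta}$ and $\chi=\chi_{t+\theta}$. Hence $\|Z'(\theta)\|\le(|\Delta|+4)\omega_y$. ∎

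*Proof of Theorem 1.* Set $\tau_y=\lambda^{10y}$ and
$$
\varepsilon_y=\sum_a\sum_{b\ne0}B^y_{\tau_y}(a,b).
$$
By (4) and Lemma 3, for all $t\in\mathbb R$ and $\tau\ge\tau_y$,
$$
\sum_a\Big\|\frac1\tau\int_0^\tau g_s(a,0)\,\Phi_y(t+s)\,ds\Big\|\le\varepsilon_y . \tag{15}
$$

*A set of full measure.* From (8), $Q\le1$ and the Cauchy-Schwarz inequality,
$$
\mathbb E\,[Q(a,0)Q(b,y)]\le c_0\,e^{-\mu(|a|+|b-y|)/2}.
$$
This gives $\mathbb E\,\omega_y=O(ye^{-\mu y/2})$.

For $\tau=\tau_y$ and $|b-y|\le y/8$, the minimum in (13) is at most $\lambda^{-y/16}$. Bounding it by one for all other $b$, we find
$$
\mathbb E\,\mathbb E_\Delta\,\varepsilon_y=O\big(\lambda^{-y/16}+e^{-\mu y/16}\big).
$$
Thus $\sum_{y\geq1}(\varepsilon_y+e^{\mu y/3}\omega_y)+\sum_aQ(a,0)$ has a finite expectation. By Fubini's theorem, for almost every $\Delta$ and with probability one,
$$
\varepsilon_y\to0,\qquad e^{\mu y/3}\omega_y\to0,\qquad\sum_aQ(a,0)<\infty . \tag{16}
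$$
From now on, fix $\Delta$ and a field satisfying (16).

*Part (ii).* By (6),
$$
[X_0(t),X_y]\,\Omega=\Phi_y(t)-\sigma_y^+u_t+2i\operatorname{Im}g_t(0,y)\,\Omega . \tag{17}
$$
Lemma 4, with $(t,s)$ replaced by $(0,t)$, gives
$$
C_y(t)^{1/2}\le\big((|\Delta|+4)|t|+2\big)\,\omega_y .
$$
Together with (16), this proves the first limit.

By (7) and (17),
$$
C_y(t)=2-2\operatorname{Re}\big(g_t(0,y)^2\big)-2\operatorname{Re}F_y(t).
$$
For $T\ge\tau_y$, Eqs. (5) and (15) give $|\langle F_y\rangle_T|\le\varepsilon_y$. Hence $|\langle C_y\rangle_T-2|\le2\omega_y^2+2\varepsilon_y$, which proves the second limit.

*Part (i).* Put $y_i=L^ir$ for $i=1,\dots,m$, and let $\varphi_y(t)=\sigma_y^-\Phi_y(t)$, which has norm at most one.

Let $O$ be supported on $[-r,r]$, and let $\xi$ be the one-magnon component of $O\Omega$. It is supported on $[-r,r]$. For $y>r$, the two-magnon component of $(X_0(t)-O)|y\rangle$ is $\Phi_y(t)-\sigma_y^+\xi$. By (7),
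$$
\|\Pi(X_0(t)-O)\Pi\|^2\ge1-\omega_y^2-2\operatorname{Re}\langle\varphi_y(t),\xi\rangle+\|\xi\|^2 .
$$
The same $\xi$ appears for every $y$. Averaging over $y_1,\dots,y_m$ and minimising over $\xi$ gives
$$
D_0(r,t)^2\ge1-\max_i\omega_{y_i}^2-\Big\|\frac1m\sum_{i=1}^m\varphi_{y_i}(t)\Big\|^2 . \tag{18}
$$
The diagonal terms of the last square contribute at most $1/m$. It remains to show that the cross terms vanish on average.

Take $y=y_i$ and $y'=y_j$ with $i<j$, and set
$$
I(t)=\langle\varphi_{y'}(t),\varphi_y(t)\rangle,\qquad\tau=\tau_y .
$$
Since $y'\ge Ly$, the choice of $L$ ensures $\tau\le e^{\mu y'/3}$. For $0\le s\le\tau$, Lemma 4 applied to the farther site $y'$ gives
$$
\Big|I(t+s)-\sum_ag_s(a,0)\,\langle\Theta_a,\Phi_y(t+s)\rangle\Big|\le(|\Delta|+4)\,e^{\mu y'/3}\omega_{y'},
$$
where $\Theta_a=\sigma_y^+\sigma_{y'}^-\sigma_a^+(t)|y'\rangle$. These vectors have norm at most one and do not depend on $s$, and the sum converges absolutely by (16).

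We can therefore average over $s$ and apply (15) to the nearer site $y$. Uniformly in $t$,
$$
\Big|\frac1\tau\int_0^\tau I(t+s)\,ds\Big|\le\varepsilon_y+(|\Delta|+4)\,e^{\mu y'/3}\omega_{y'} .
$$
Split $[0,T]$ into intervals of length $\tau$ and a remainder. Since $|I|\le1$,
$$
|\langle I\rangle_T|\le\varepsilon_y+(|\Delta|+4)\,e^{\mu y'/3}\omega_{y'}+\tau/T .
$$
As $i<m$, the right side tends to zero for $r\to\infty$, uniformly in $T\ge\tau_{y_m}=\lambda^{10L^mr}$. Averaging (18) over time and using $D_0\ge D_0^2$ completes the proof. ∎

### E. Bounded fields imply information propagation

Without localisation, there are two possibilities. Either a single magnon escapes and carries the signal itself, or both magnons stay close to their starting points and dephase. One inequality covers both cases.

*Proof of Theorem 2.* Let $y=r+1$, and abbreviate $D_x=D_x(r,t)$. Let $u_t'$ be the restriction of $u_t$ to $[-r,r]$, and $\chi_t'$ the restriction of $\chi_t$ to $[y-r,y+r]=[1,2r+1]$.

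An operator supported on an interval creates no magnon outside it when acting on $\Omega$. Since $X_0(t)\Omega=u_t$ and $X_y(t)\Omega=\chi_t^*$, it follows that
$$
\|u_t-u_t'\|\le D_0,\qquad\|\chi_t-\chi_t'\|\le D_y .
$$
Hence $F'(t)=\langle\sigma_y^+u_t',e^{iKt}\sigma_0^+\chi_t'\rangle$ satisfies $|F_y(t)-F'(t)|\le D_0+D_y$.

For $O$ supported on $[-r,r]$, put $o=\langle u_t,O\Omega\rangle$. By (6),
$$
\langle u_t,(X_0(t)-O)\Omega\rangle=1-o,\qquad\langle\sigma_y^+u_t,(X_0(t)-O)\sigma_y^+\Omega\rangle=F_y(t)-o .
$$
Subtracting and taking the infimum over $O$ gives $|1-F_y(t)|\le2D_0$. Altogether,
$$
3D_0+D_y\ge1-\operatorname{Re}F'(t). \tag{19}
$$

Let $\tau=\lambda^{17r}$. By Lemma 3,
$$
\sup_{T\ge\tau}|\langle F'\rangle_T|\le\sum_{|a|\le r}\ \sum_{b=1}^{2r+1}B_\tau^y(a,b).
$$
By (13), the $\Delta$-average of the right side is at most $3(2r+1)^2\lambda^{1/2-r/16}$, which is summable in $r$. The right side therefore tends to zero for almost every $\Delta$. Averaging (19) over time proves the theorem. ∎

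### F. Comparison with the upper bound

The model of Ref. [7] has an anisotropy $\Delta'>1$, a disorder strength $\lambda'>0$, and independent, identically distributed variables $\vartheta_j\in[0,1]$ with a bounded density whose support contains $0$ and $1$. Multiply its Hamiltonian by $2\Delta'$ and conjugate with $\sigma^z$ on all odd sites. The result is (1) with
$$
\Delta=-2\Delta',\qquad v_j=2\Delta'+2\Delta'\lambda'\vartheta_j .
$$

A constant shift of the field conjugates $X_0(t)$ by a product of single-site unitaries that commutes with $\Pi$, so it leaves $D_0$ unchanged. The map $(\Delta',\lambda')\mapsto(-2\Delta',2\Delta'\lambda')$ is a diffeomorphism onto its image. By Fubini's theorem, Theorem 1(i) and the Corollary thus apply for almost every $(\Delta',\lambda')$.

Theorem 2.1 of Ref. [7] concerns an energy window $[0,E]$ and parameters $\Delta'\ge\Delta'_0>1$, $\lambda'\ge\lambda'_0>0$, with $\lambda'\Delta'^2$ above a threshold that depends on $E$, $\Delta_0'$ and $\lambda_0'$. It provides an operator supported on $[-r,r]$ that approximates $X_0(t)$ in this window, with expected error at most $C(1+|t|)^qe^{-\gamma r}$.

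In their units, all states with at most two magnons have energy at most $2\lambda'+4$. Once $E$ reaches this value, their bound implies
$$
\mathbb E\,D_0(r,t)\le C'(1+|t|)^qe^{-\gamma r}.
$$
This covers, for instance, every $\lambda'$ in a compact subset of $(0,\infty)$ together with all sufficiently large $\Delta'$. For almost every such pair, the upper and lower bounds hold together, and the time needed to propagate over a distance $r$ is $e^{\Theta(r)}$.
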